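\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\renewcommand{\thelemma}{\Roman{section}.\arabic{lemma}}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Eins}{{\mathbf 1}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bda}{\mathbf a}
\newcommand{\bdb}{\mathbf b}
\newcommand{\bdc}{\mathbf c}
\newcommand{\bdd}{\mathbf d}
\newcommand{\bdj}{\mathbf j}
\newcommand{\bdm}{\mathbf m}
\newcommand{\bdn}{\mathbf n}
\newcommand{\bdu}{\mathbf u}
\newcommand{\bdv}{\mathbf v}
\newcommand{\bdx}{\mathbf x}
\newcommand{\bdy}{\mathbf y}
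\newcommand{\Gtbl}{\Gamma_t^{\mathrm{bil}}}
\newcommand{\Gtnat}{\Gamma_t^\natural}
\newcommand{\Gtlev}{\Gamma_t^{\mathrm{lev}}}
\newcommand{\Atbl}{\mathcal A_t^{\mathrm{bil}}}
\newcommand{\Atlev}{\mathcal A_t^{\mathrm{lev}}}
\newcommand{\AtblV}{\mathcal A_t^{\mathrm{bil}*}}
\newcommand{\AtlevV}{\mathcal A_t^{\mathrm{lev}*}}

\begin{document}

\title{Theta determinants and abelian surfaces\\ with odd bilevel structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $\Atbl$ be the moduli space of $(1,t)$-polarised abelian surfaces
with a weak bilevel structure in the sense of Mukai~\cite{Muk}. It is a
finite cover of the moduli space $\Atlev$ of such surfaces with a
canonical level structure. Write $\AtblV$ and $\AtlevV$ for the toroidal
compactifications of these threefolds. Mukai proved that $\AtblV$ is
rational for $t\le 5$, and Sankaran~\cite{San} proved that it is of
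general type for odd $t\ge 17$. The purpose of this note is to give a
short proof of Sankaran's theorem, in the following stronger form
(Theorem~\ref{mainthm}).
\medskip

{\bf Theorem.} {\sl If $t\ge 15$ is odd, then both $\AtblV$ and $\AtlevV$
are of general type. In each case the canonical map of a smooth
projective model is generically finite.}
\medskip

General type for all large $t$, with no explicit bound, is a consequence
of Borisov's finiteness theorem~\cite{Bor}. For $\AtlevV$ with $t$ prime,
the bound $t\ge 37$ is due to Hulek and Sankaran~\cite{HS} and to
Gritsenko and Hulek (appendix to~\cite{Gr}). The proof in~\cite{San}
follows~\cite{HS}. It counts cusp forms of large weight and subtracts the
conditions imposed by the boundary and the branch locus, and so it needs
a detailed description of both.

Here we write down four cusp forms of weight~$3$, each a $6\times 6$
determinant of theta constants, and see from their leading terms that
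they are algebraically independent. By a theorem of Freitag, cusp forms
of this weight give canonical forms on every smooth projective model. We
therefore need no dimension formula, and no information about torsion,
boundary divisors or singularities.

The use of theta series to produce canonical forms goes back to
Freitag~\cite[Kapitel~III]{Fr}. Gritsenko~\cite{Gr} applied weight~$3$
cusp forms, lifted from Jacobi forms, to non-principal polarisations. The
closest precedent for our argument is~\cite{SS}, where Sankaran and
Spandaw use three such lifts to prove that
$\kappa(\mathcal A_6^{\mathrm{bil}*})\ge 1$. The entries of our
determinants are, up to linear combinations, the theta constants attached
to the six odd theta characteristics. The maps defined by one
characteristic at a time are studied by Gross and Popescu~\cite{GP} and by
Bolognesi and Massarenti~\cite{BM}. Taking a determinant of theta series
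to get a scalar-valued form is an old device, familiar in genus~$1$ from
the Macdonald identities~\cite{Mac}. The particular cusp forms used below
appear to be new.

\section{Background}

Vectors are rows. We put $e(z)=\exp(2\pi iz)$ and
$Z[\bdx]=\bdx Z\,{}^\top\bdx$. An element
$\gamma=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$ of
$\Sp(4,\ZZ)$ acts on points
$Z=\left(\begin{smallmatrix}\tau_1&\tau_2\\ \tau_2&\tau_3\end{smallmatrix}\right)$
of the Siegel upper half-plane $\HH_2$, and on functions on $\HH_2$, by
\[
\gamma Z=(AZ+B)(CZ+D)^{-1},\qquad
(F|\gamma)(Z)=\det(CZ+D)^{-3}F(\gamma Z).
\]
The element $-\Eins_4$ acts trivially in both cases.

Let $\Gtlev$ and $\Gtnat$ be the groups of those $\gamma\in\Sp(4,\ZZ)$
for which $\gamma-\Eins_4$ lies in
\[
\begin{pmatrix}
\ZZ&\ZZ&\ZZ&t\ZZ\\
t\ZZ&t\ZZ&t\ZZ&t^2\ZZ\\
\ZZ&\ZZ&\ZZ&t\ZZ\\
\ZZ&\ZZ&\ZZ&t\ZZ
\end{pmatrix}
\quad\text{and}\quad
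\begin{pmatrix}
t\ZZ&\ZZ&t\ZZ&t\ZZ\\
t\ZZ&t\ZZ&t\ZZ&t^2\ZZ\\
t\ZZ&\ZZ&t\ZZ&t\ZZ\\
\ZZ&\ZZ&\ZZ&t\ZZ
\end{pmatrix}
\]
respectively, and put $\Gtbl=\Gtnat\cup\zeta\Gtnat$ with
$\zeta=\diag(1,-1,1,-1)$. These groups have finite index in $\Sp(4,\ZZ)$,
and the moduli spaces are $\Atlev=\Gtlev\backslash\HH_2$ and
$\Atbl=\Gtbl\backslash\HH_2$: see~\cite{HKW} and~\cite{Muk}. Since
$\Gtnat\subseteq\Gtlev$ and $-\zeta\in\Gtlev$, we have
\begin{equation}\label{inclusion}
\Gtbl\subseteq\pm\Gtlev .
\end{equation}

Let $\Gamma\subseteq\Sp(4,\ZZ)$ have finite index. A {\em cusp form of
weight~$3$} for $\Gamma$ is a holomorphic function $F$ on $\HH_2$ such
that $F|\gamma=F$ for all $\gamma\in\Gamma$ and such that, for every
$\gamma\in\Sp(4,\ZZ)$, only positive definite matrices $T$ occur in the
Fourier expansion $F|\gamma=\sum_T c_\gamma(T)e(\tr TZ)$.

\begin{theorem}[Freitag {\cite[Satz III.2.6]{Fr}}]\label{freitag}
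Let $X$ be a smooth projective variety birational to
$\Gamma\backslash\HH_2$. If $F$ is a cusp form of weight~$3$ for
$\Gamma$, then $F\,d\tau_1\wedge d\tau_2\wedge d\tau_3$ defines a
holomorphic $3$-form on all of~$X$.
\end{theorem}

We recall the reason. The form is $\Gamma$-invariant, so it descends to a
dense Zariski open subset of~$X$. Its $L^2$-norm there is, up to a
constant, the Petersson norm of $F$, which is finite. A square-integrable
holomorphic form of top degree extends across any proper analytic subset.

\section{Theta series and modular forms}

Let $W$ be the space of functions $f:\ZZ^2\to\CC$ that depend only on the
class of the argument mod~$4$ and satisfy $f(-\bdn)=-f(\bdn)$. Such
functions vanish on $2\ZZ^2$. The other twelve classes mod~$4$ are
$\pm\bdu_1,\dots,\pm\bdu_6$, where
\[
\bdu_1,\dots,\bdu_6=(0,1),\ (1,2),\ (1,-1),\ (1,0),\ (2,1),\ (1,1).
\]
We say that $\bdn\in\ZZ^2$ has {\em type}~$h$ if $\bdn\equiv\pm\bdu_h$
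mod~$4$. Let $f_1,\dots,f_6$ be the basis of $W$ given by
$f_h(\bdu_k)=\delta_{hk}$, and put
\[
\varepsilon(\bdn_1,\dots,\bdn_6)=\det\big(f_h(\bdn_k)\big)_{1\le h,k\le 6}.
\]
This is $\pm1$ if the $\bdn_k$ consist of one vector of each type, and
$0$ otherwise.

For $f\in W$ and $\bdv=(\bda,\bdb)\in\QQ^2\times\QQ^2$ define
\[
\theta_f(Z,\bdv)=\sum_{\bdn\in\ZZ^2}f(\bdn)\,
e\Big(\tfrac18\big(Z[\bdn+\bda]+2\bdn\cdot\bdb+\bda\cdot\bdb\big)\Big).
\]
The series converges absolutely and locally uniformly on $\HH_2$. The next
lemma is the classical theta transformation law (compare~\cite{Ig}). We
include the proof because the exact constants matter.

\begin{lemma}\label{thetalaws}
Let $\bdc,\bdd\in\ZZ^2$ and let $S=(s_{hk})$ be a symmetric $2\times2$
integer matrix. Then
\begin{align}
\theta_f\big(Z,\bdv+4(\bdc,\bdd)\big)
 &=e\big(\tfrac12(\bda\cdot\bdd-\bdb\cdot\bdc)\big)\,\theta_f(Z,\bdv),
 \label{period}\\
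\theta_f(Z+S,\bdv)&=\theta_{f^S}\big(Z,(\bda,\bda S+\bdb)\big),
 \label{translate}\\
\theta_f(-Z^{-1},\bdv)&=\det(Z/i)^{1/2}\,\theta_{\hat f}\big(Z,(\bdb,-\bda)\big),
 \label{invert}
\end{align}
where the square root is the branch that is positive for purely
imaginary~$Z$, and $f^S,\hat f\in W$ are given by
\[
f^S(\bdn)=e\big(\tfrac18S[\bdn]\big)f(\bdn),\qquad
\hat f(\bdm)=\tfrac14\sum_{\bdn\bmod 4}f(\bdn)\,e\big(-\tfrac14\bdm\cdot\bdn\big).
\]
\end{lemma}

\begin{proof}
On the left of~\eqref{period}, replace $\bdn$ by $\bdn-4\bdc$. The
argument of $e$ then exceeds the one in $\theta_f(Z,\bdv)$ by
$\frac12(\bda\cdot\bdd-\bdb\cdot\bdc)$ plus the integer
$(\bdn-2\bdc)\cdot\bdd$. For~\eqref{translate}, expand $S[\bdn+\bda]$, and
note that $S[\bdn]$ mod~$8$ depends only on $\pm\bdn$ mod~$4$.

For~\eqref{invert}, substitute
$f(\bdn)=\frac14\sum_{\bdm\bmod 4}\hat f(\bdm)e(\frac14\bdm\cdot\bdn)$ and
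apply Poisson summation. The left-hand side becomes
\[
\tfrac14\sum_{\bdm\in\ZZ^2}\hat f(\bdm)\int_{\RR^2}
e\Big(\tfrac18\big(-Z^{-1}[\bdx+\bda]+2\bdx\cdot(\bdm+\bdb)
+\bda\cdot\bdb\big)\Big)\,d\bdx .
\]
In the variable $\bdy=\bdx+\bda$ the integral is the Fourier transform of
a Gaussian, and its value is
\[
4\det(Z/i)^{1/2}\,
e\Big(\tfrac18\big(Z[\bdm+\bdb]-2\bdm\cdot\bda-\bda\cdot\bdb\big)\Big).
\qedhere
\]
\end{proof}

If $V$ is a rational $6\times4$ matrix with rows
$\bdv_k=(\bda_k,\bdb_k)$, we put
$\Delta_V(Z)=\det\big(\theta_{f_h}(Z,\bdv_k)\big)_{1\le h,k\le 6}$. By
multilinearity
\begin{equation}\label{expand}
\Delta_V(Z)=\sum_{\bdn_1,\dots,\bdn_6}\varepsilon(\bdn_1,\dots,\bdn_6)\,
e\Big(\tfrac18\sum_{k=1}^6\big(Z[\bdn_k+\bda_k]
+(2\bdn_k+\bda_k)\cdot\bdb_k\big)\Big).
\end{equation}

\begin{proposition}\label{equivariant}
$\Delta_V|\gamma=\Delta_{V\gamma}$ for every $V$ and every
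$\gamma\in\Sp(4,\ZZ)$.
\end{proposition}

\begin{proof}
Both $F\mapsto F|\gamma$ and $V\mapsto V\gamma$ are right actions, so it
suffices to treat the standard generators
$\left(\begin{smallmatrix}\Eins&S\\0&\Eins\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&-\Eins\\ \Eins&0\end{smallmatrix}\right)$.
These send $(\bda,\bdb)$ to $(\bda,\bda S+\bdb)$ and to $(\bdb,-\bda)$.
Since $\det(Z/i)^3=-(\det Z)^3$, equations~\eqref{translate}
and~\eqref{invert} reduce us to showing that the maps $f\mapsto f^S$ and
$f\mapsto\hat f$ of $W$ have determinants $1$ and $-1$ respectively.

The first map is diagonal in the basis $f_h$, with determinant
\[
e\Big(\tfrac18\sum_h S[\bdu_h]\Big)=e(s_{11}+s_{12}+s_{22})=1.
\]
The second has square $-1$, by Fourier inversion for odd functions. Its
trace is
\[
\sum_h\hat f_h(\bdu_h)
=-\tfrac i2\sum_h\sin\big(\tfrac\pi2\,\bdu_h\cdot\bdu_h\big)=-2i,
\]
because the numbers $\bdu_h\cdot\bdu_h$ are $1,5,2,1,5,2$. So its
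eigenvalues are $-i$ four times and $i$ twice, and their product is~$-1$.
\end{proof}

For $\bdj=(j_1,\dots,j_6)\in\ZZ^6$ we now define
\begin{equation}\label{defineF}
F_\bdj(Z)=\sum\varepsilon(\bdn_1,\dots,\bdn_6)\,
e\Big(\tfrac18\sum_{k=1}^6Z\big[(x_k,y_k/t)\big]\Big),
\end{equation}
where the sum is over all $\bdn_k=(x_k,y_k)\in\ZZ^2$ with $y_k\equiv j_k$
mod~$t$.

\begin{theorem}\label{cuspforms}
If $t$ is odd, then $F_\bdj$ is a cusp form of weight~$3$ for $\pm\Gtlev$.
\end{theorem}

\begin{proof}
Only the classes of the $j_k$ mod~$t$ matter, and $t$ is odd, so we may
assume that each $j_k$ is divisible by~$4$. Let $V$ have rows
$\bdv_k=(0,j_k/t,0,0)$. In~\eqref{expand} write $\bdn_k=(x_k,m_k)$ and
$y_k=tm_k+j_k$, so that $\bdn_k+\bda_k=(x_k,y_k/t)$ and $y_k\equiv tm_k$
mod~$4$. The automorphism $(x,m)\mapsto(x,tm)$ of $(\ZZ/4)^2$ permutes the
$f_h$ up to sign, and so multiplies $\varepsilon$ by a constant sign.
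Hence $F_\bdj=\pm\Delta_V$.

If $\gamma\in\Gtlev$, the second row of $\gamma-\Eins_4$ is
$t(w_1,w_2,w_3,tw_4)$ for some integers $w_1,\dots,w_4$. Therefore
\[
\bdv_k\gamma=\bdv_k+j_k(w_1,w_2,w_3,tw_4).
\]
By~\eqref{period}, replacing $\bdv_k$ by $\bdv_k\gamma$ multiplies
$\theta_f(Z,\bdv_k)$ by $e(j_k^2w_4/8)=1$. Thus
$\Delta_V|\gamma=\Delta_{V\gamma}=\Delta_V$.

Now let $\gamma\in\Sp(4,\ZZ)$ be arbitrary. The rows $(\bda'_k,\bdb'_k)$ of
$V\gamma$ lie in $\frac4t\ZZ^4$. By~\eqref{expand}, each matrix occurring
in the Fourier expansion of $\Delta_V|\gamma=\Delta_{V\gamma}$ has the form
\[
T=\tfrac18\sum_k{}^\top(\bdn_k+\bda'_k)(\bdn_k+\bda'_k),
\]
with one $\bdn_k$ of each type. The vectors $t(\bdn_k+\bda'_k)$ are
integral and congruent to $\bdn_k$ mod~$2$. One of them is therefore
$(1,0)$ mod~$2$ and another is $(0,1)$ mod~$2$. These two are linearly
independent, so $T$ is positive definite.
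\end{proof}

\section{Leading terms}

In this section $t$ is odd and $t\ge15$. The forms $y^2$, $(18x-7y)^2$ and
$x^2$ are a basis of the binary quadratic forms, so the identity
\[
\tfrac18Z\big[(x,y/t)\big]=y^2z_1+(18x-7y)^2z_2+x^2z_3
\]
defines linear coordinates $z_1,z_2,z_3$ on $\HH_2$. (The middle form is
chosen so that all six types appear in the table below.) In these
coordinates~\eqref{defineF} is an absolutely convergent power series in
$e(z_1)$, $e(z_2)$, $e(z_3)$. The term indexed by $\bdn_1,\dots,\bdn_6$ has
exponent $\sum_k\lambda(\bdn_k)$, where
\[
\lambda(x,y)=\big(y^2,\,(18x-7y)^2,\,x^2\big).
\]
The {\em leading exponent} of a nonzero power series is the
lexicographically least exponent with nonzero coefficient. We shall find
it for the four forms $F_s=F_{\bdj_s}$ given by
\begin{align*}
\bdj_0&=(1,2,3,4,5,7),&\bdj_1&=(9,2,3,4,5,7),\\
\bdj_2&=(1,6,3,4,5,7),&\bdj_3&=(1,2,9,4,5,7).
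\end{align*}

\begin{lemma}\label{firstexponent}
Let $\bdj$ be one of $\bdj_0,\dots,\bdj_3$. Every nonzero term
of~\eqref{defineF} has $\sum y_k^2\ge\sum j_k^2$, with equality only if
$y_k=j_k$ for all~$k$.
\end{lemma}

\begin{proof}
If $j_k<t/2$ then $j_k$ is the unique integer of least absolute value in
its class mod~$t$. Hence $y_k\ne j_k$ implies $y_k^2>j_k^2$, with one
exception: $t=15$ or $17$, $j_k=9$ and $y_k=9-t$. In that case $y_k$ is
even, and the sum is lowered by at most $9^2-6^2=45$. But a nonzero term
has exactly two even second coordinates, those of its vectors of types $2$
and~$4$. So one of $y_2\equiv2$ and $y_4\equiv4$ (mod~$t$) is odd, and has
absolute value at least $t-4\ge11$. This raises the sum by at least
$11^2-4^2=105$.
\end{proof}

\begin{proposition}\label{leading}
The forms $F_0,\dots,F_3$ are nonzero, and their leading exponents
$\lambda_0,\dots,\lambda_3$ satisfy
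\begin{align*}
\lambda_1-\lambda_0&=\lambda(4,9)-\lambda(0,1)=16\,(5,2,1),\\
\lambda_2-\lambda_0&=\lambda(3,6)-\lambda(1,2)=8\,(4,16,1),\\
\lambda_3-\lambda_0&=\lambda(3,9)-\lambda(1,3)=8\,(9,9,1).
\end{align*}
\end{proposition}

\begin{proof}
In view of Lemma~\ref{firstexponent} we look at the nonzero terms with
$y_k=j_k$ for all $k$, and minimise $\sum(18x_k-7y_k)^2$ among them. For
each relevant $y$, the table lists all the vectors $(x,y)\notin2\ZZ^2$ at
which $|18x-7y|$ is least.
\[
\begin{array}{c|rrrrrr|rrr}
y&1&2&3&4&5&7&9&6&9\\
x&0&1&1&1&2&3&4&3&3\\ \hline
18x-7y&-7&4&-3&-10&1&5&9&12&-9\\
\text{type}&1&2&3&4&5&6&1&2&3
\end{array}
\]
To check it, note that the permitted values of $18x-7y$ are spaced $18$
apart if $y$ is odd, and $36$ apart if $y$ is even.

For each $\bdj_s$ there is exactly one way to choose $\bdn_1,\dots,\bdn_6$
from the table with $y_k=j_k$ and with all six types present. For $\bdj_0$
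we take the first six columns. For $\bdj_s$ with $s=1,2,3$, we replace the
$s$th of these by the column of type $s$ to the right of the line. This
term has coefficient $\pm1$, and every other nonzero term has a
lexicographically greater exponent. It therefore gives $\lambda_s$, and
the formulae follow.
\end{proof}

\section{Final calculation}

It remains to apply the standard argument that deduces algebraic
independence from independence of leading exponents.

\begin{theorem}\label{mainthm}
Let $t\ge15$ be odd, let $\Gamma$ be a subgroup of finite index in
$\pm\Gtlev$, and let $X$ be a smooth projective model of
$\Gamma\backslash\HH_2$. Then $X$ is of general type and its canonical map
is generically finite. In particular, $\AtblV$ and $\AtlevV$ are of
general type.
\end{theorem}

\begin{proof}
By Theorems~\ref{cuspforms} and~\ref{freitag}, the forms $F_0,\dots,F_3$
define sections of~$K_X$. Since
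\[
\det\begin{pmatrix}5&2&1\\4&16&1\\9&9&1\end{pmatrix}=-63\ne0,
\]
the three differences in Proposition~\ref{leading} are linearly
independent. Leading exponents add under multiplication, so a monomial
$F_0^{d_0}F_1^{d_1}F_2^{d_2}F_3^{d_3}$ of degree $d$ has leading exponent
$d\lambda_0+\sum_{s=1}^3d_s(\lambda_s-\lambda_0)$. The monomials of degree
$d$ thus have distinct leading exponents, and so are linearly independent.
Hence
\[
h^0(X,dK_X)\ge\binom{d+3}{3}\qquad\text{for all }d\ge1,
\]
and the threefold $X$ is of general type. As the $F_s$ satisfy no
homogeneous relation, the map $(F_0:F_1:F_2:F_3):X\dashrightarrow\PP^3$ is
dominant. It factors through the canonical map, which is therefore
generically finite. The last assertion follows from~\eqref{inclusion}.
\end{proof}

As in~\cite{San}, the result passes to multiples of~$t$, including even
ones.

\begin{corollary}
If $t$ has an odd divisor $b\ge15$, then $\AtblV$ and $\AtlevV$ are of
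general type.
\end{corollary}

\begin{proof}
Both $\Gtbl$ and $\Gtlev$ are subgroups of finite index in
$\pm\Gamma_b^{\mathrm{lev}}$.
\end{proof}

\end{document}
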